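# Ergodic Lévy driven SDEs with unknown noise: the sharp sampling condition and the efficient variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an ergodic Lévy driven SDE observed with step $h$, Masuda and Uehara proved joint asymptotic normality of estimators of the coefficients and of a functional $\int\varphi\,d\nu$ of the unknown Lévy measure, assuming $nh^2\to0$. For smooth coefficients we replace this condition by $nh^{2s/\beta-1}\to0$, where $s$ is the smoothness of $\varphi$ and $\beta$ bounds the jump activity. Up to a logarithmic factor, no estimator works under a weaker condition. We also reduce the asymptotic covariance, and prove that the reduced covariance is optimal for a large class of models.

## 1. Introduction

Let
$$dX_t=a(X_t,\alpha)\,dt+c(X_{t-},\gamma)\,dJ_t,\qquad X_0=x_0,$$
where $J$ is a centred pure-jump Lévy process with unknown Lévy measure $\nu$. The process is observed at times $t_j=jh$, with $h=h_n\to0$ and $T=nh\to\infty$. The target is $\tau=(\theta_0,\nu(\varphi))$, where $\theta_0$ is the true value of $\theta=(\alpha,\gamma)$ and $\nu(\varphi)=\int\varphi\,d\nu$.

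**Known results.** Masuda and Uehara [1] estimate $\theta$ by the Gaussian quasi-likelihood of [2], and $\nu(\varphi)$ by averaging $\varphi$ over Euler residuals. For five times differentiable $\varphi$, they prove joint asymptotic normality at rate $\sqrt T$ when $nh^2\to0$ and $nh^{1+\epsilon}\to\infty$. To my knowledge this is still the best result for this problem.

Later work treats unit-time residuals [3] and regime switching [4] with the same quasi-likelihood. The 2026 paper [4] still assumes $nh^2\to0$ and makes no efficiency claim. The following related results concern different problems.

- Weaker sampling conditions are known for diffusions [5] and for the drift of jump diffusions with a Brownian part [6, 7]. Masuda [2] notes that the Itô–Taylor method of [5] could formally be used here, but its correction terms in general involve the unknown $\nu$.
- For locally stable noise, $\theta$ can be estimated at explicit rates faster than $\sqrt T$ [8, 9, 10].
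- For a directly observed Lévy process there are Donsker theorems for $\nu$ [11].

**What is new.**

1. Under the other assumptions of [1], the estimator of [1] needs only $nh\to\infty$ and $nh^3\to0$. For smoother coefficients, an extrapolated estimator has the same limit law under $nh^{2s/\beta-1}\to0$ (Theorem 1). This gives $nh^4\to0$ for the test functions of [1]. For smooth coefficients and smooth $\varphi$, it suffices that $nh^K\to0$ for some $K$.
2. No estimator can improve the exponent $2s/\beta-1$ (Theorem 2).
3. A further explicit correction has asymptotic covariance no larger than that of [1], for every $\nu$ (Theorem 3).
4. If $\nu$ has, for example, positive Blumenthal–Getoor index, the new covariance has a closed form. Under a mild condition on the parametrization it is the semiparametric efficiency bound, even for continuous observation (Theorem 4).

**Borrowed ideas.** Combining several lags to approximate a generator is due to Stanton [12]. Fan and Zhang [13] found that this inflates the variance of diffusion estimators; here it costs nothing asymptotically. The lower bound matches characteristic functions at low frequencies, as in Jacod and Reiß [14]. The efficient estimator uses trigonometric moment conditions [15] with regularization [16].

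## 2. Setting and results

Write $\langle x\rangle=1+|x|$. Constants $C$ may change from line to line. Let $\mathcal P$ be the algebra of differentiable functions $f$ such that $f$ and $f'$ have polynomial growth.

The parameter set $\Theta=\Theta_\alpha\times\Theta_\gamma\subset\mathbb R^p$ is a bounded convex domain containing $\theta_0$. Let $a_0,c_0$ be the true coefficients and $P_t$ the semigroup of $X$. Put
$$A_\theta=\partial_\alpha a/c,\qquad B_\theta=\partial_\gamma c/c,\qquad K_\theta=(A_\theta,B_\theta),$$
regarded as column vectors. We omit the subscript at $\theta_0$.

Fix an integer $k\ge1$ and a number $\beta\in[1,2]$.

**(A1)** $J_t=\int_0^t\!\int z\,\tilde N(du,dz)$, where $\tilde N$ is the compensated version of a Poisson measure $N$ with intensity $du\,\nu(dz)$. Moreover $\nu(z^2)=1$, and $\nu(|z|^q)<\infty$ for all $q\ge\beta$.

**(A2)** $a_0,c_0$ are Lipschitz and have $2k$ derivatives of polynomial growth. The functions $1/c$, $\partial_x^i\partial_\alpha^ja$ and $\partial_x^i\partial_\gamma^jc$, for $i\le1$ and $j\le5$, exist and have polynomial growth uniformly in $\theta$.

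**(A3)** $\sup_tE|X_t|^q<\infty$ for all $q$. There is a probability measure $\pi$ with all moments such that, for each $f\in\mathcal P$,
$$|P_tf(x)-\pi(f)|\le C\langle x\rangle^C(1+t)^{-2}.$$

**(A4)** $\pi(AA^\top)$ and $\pi(BB^\top)$ are invertible, and $\theta_0$ is the only zero in $\bar\Theta$ of
$$G(\theta)=\Big(\pi\big(A_\theta\,(a_0-a)/c\big),\ 2\pi\big(B_\theta\,(c_0^2/c^2-1)\big)\Big).$$

For $k=1$ and $\beta=2$, these follow from Assumptions 2.2–2.6 of [1], with positive constants in the identifiability condition. The choice $\beta=2$ puts no restriction on the small jumps.

For $s>2$ put $s_0=\lceil s\rceil-1$. Let $\mathcal C^s$ consist of the functions $\psi\in C^{s_0}$ such that, for some $q$,
$$\|\psi\|_{s,q}=\max_{i\le s_0}\sup_z\frac{|\psi^{(i)}(z)|}{\langle z\rangle^q}+\sup_{0<|z-z'|\le1}\frac{|\psi^{(s_0)}(z)-\psi^{(s_0)}(z')|}{\langle z\rangle^q|z-z'|^{s-s_0}}<\infty .$$
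Put $b_n=h^{\min(k,\,s/\beta-1)}$, multiplied by $\log(1/h)$ if $k=s/\beta-1$.

**(A5)** $\varphi\in\mathcal C^s$, possibly vector-valued, with $\varphi(0)=\varphi'(0)=0$. Also $h\to0$, $T\to\infty$ and $\sqrt T\,b_n\to0$.

The test functions of [1] lie in $\mathcal C^5$. If $k>s/\beta-1$, the last condition in (A5) reads $nh^{2s/\beta-1}\to0$.

### The extrapolated estimator

For convenience the data are indexed as $X_{t_0},\dots,X_{t_{n+k-1}}$. Let $w_l=(-1)^{l-1}\binom kl$, so that
$$\sum_{l=1}^kw_l=1,\qquad \sum_{l=1}^kw_l\,l^i=0\quad(1\le i<k).\tag{1}$$
Write $\mathbb P_nf=n^{-1}\sum_{j=0}^{n-1}f(X_{t_j})$. For $\psi$ with $\psi(0)=0$, define
$$U_n(f,\psi;\theta)=\frac1n\sum_{j=0}^{n-1}f(X_{t_j})\bigg\{\sum_{l=1}^k\frac{w_l}{lh}\,\psi\Big(\frac{X_{t_{j+l}}-X_{t_j}}{c(X_{t_j},\gamma)}\Big)-\psi'(0)\frac{a(X_{t_j},\alpha)}{c(X_{t_j},\gamma)}\bigg\}.$$
Let $\tilde\theta_n$ minimize over $\bar\Theta$ the norm of
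$$G_n(\theta)=\big(U_n(A_\theta,z;\theta),\ 2U_n(B_\theta,z^2;\theta)-2\mathbb P_nB_\theta\big),$$
and set $\tilde\tau_n=(\tilde\theta_n,U_n(1,\varphi;\tilde\theta_n))$.

We use the notation
$$D\psi(z)=z\psi'(z),\qquad \nu[\psi]=\int\{\psi(z)-z\psi'(0)\}\,\nu(dz),\qquad \mu=\pi\otimes\nu,$$
$$\mathbb M_n(g)=T^{-1/2}\int_0^T\!\!\int g(X_{t-},z)\,\tilde N(dt,dz).$$
Define $\chi_\theta=(\chi_\alpha,\chi_\gamma)$ and $\chi=(\chi_\theta,\chi_\varphi)$ by
$$\chi_\alpha=\pi(AA^\top)^{-1}A(x)z,\qquad \chi_\gamma=\tfrac12\pi(BB^\top)^{-1}B(x)z^2,\qquad \chi_\varphi=\varphi(z)-\nu(D\varphi)\,\pi(B^\top)\chi_\gamma .$$

**Theorem 1.** Under (A1)–(A5),
$$\sqrt T(\tilde\tau_n-\tau)=\mathbb M_n(\chi)+o_p(1)\ \Rightarrow\ N(0,V),\qquad V=\mu(\chi\chi^\top).$$
If $k=1$ and $s\ge3$, the same holds for the estimator of [1].

In particular, $V$ is the asymptotic covariance of the estimator of [1], and it does not depend on $k$.

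**Theorem 2.** Let $s>2$, $\beta\in[1,2]$ and $\varphi(z)=\max(z,0)^s$. Consider $dX=-X\,dt+dJ$, with the coefficients known. Suppose that $h\le1$ and
$$\limsup_{n\to\infty}\frac{nh^{2s/\beta-1}}{(\log n)^{2s/\beta-2}}=\infty .\tag{2}$$
For every sequence of estimators $\check\tau_n$ based on $X_{t_0},\dots,X_{t_{2n}}$, there is a fixed $\nu$ satisfying (A1) under which $\sqrt T(\check\tau_n-\nu(\varphi))$ is not tight.

This model satisfies (A2)–(A4) for every $k$, with $a=-\alpha x$, $c=\gamma$ and $\Theta=(\frac12,2)^2$. For (A3), note that two solutions with the same noise differ by $e^{-t}(x-x')$.

Thus, for $h=n^{-\varrho}$, the threshold is $\varrho=\beta/(2s-\beta)$. Taking $\beta=2$ and $s$ slightly above $5$ shows that the exponent in $nh^4\to0$ is best possible for the test functions of [1].

### Efficiency

**Theorem 3.** Under (A1)–(A5), the estimator $\hat\tau_n$ defined in (11) satisfies
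$$\sqrt T(\hat\tau_n-\tau)=\mathbb M_n(\chi^*)+o_p(1)\ \Rightarrow\ N(0,V^*),\qquad V^*=\mu(\chi^*\chi^{*\top})\preceq V.$$
Here $\chi^*$ is the orthogonal projection of $\chi$ defined in Section 6. Both $V$ and $V^*$ can be estimated consistently. The construction uses no knowledge of $\nu$, $\beta$ or $s$.

To identify $V^*$, define the Fisher information for scale, in analogy with [17, 18]:
$$\mathcal I(\nu)=\sup\{\nu(D\psi)^2:\ \psi\in C_c^\infty(\mathbb R\setminus\{0\}),\ \nu(\psi^2)\le1\}.$$

**(S)** Either $\mathcal I(\nu)=\infty$, or $B$ is $\pi$-a.e. constant.

By Lemma 8, the first alternative holds whenever $\nu$ has positive Blumenthal–Getoor index, or has no continuous density on $\mathbb R\setminus\{0\}$. The second holds for every $\nu$ if $c(x,\gamma)=\gamma c_1(x)$.

Let $u_*$ solve $A^\top u_*=1$ $\pi$-a.e., with $u_*=0$ if there is no solution. Define $v_*$ in the same way from $B$. Let $\mathcal Z\subset L^2(\nu)$ be spanned by $z$ (included only if $u_*=0$) and $z^2$ (included only if $v_*=0$).

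The lower bound uses one more condition. It is empty if $u_*=0$ and $v_*=0$.

**(R)** If $u_*\neq0$, there is a curve $\alpha_\epsilon=\alpha_0+\epsilon u_*+o(\epsilon)$ with $a(\cdot,\alpha_\epsilon)=a_0+\epsilon c_0$. If $v_*\ne0$, there is a curve $\gamma_\epsilon=\gamma_0+\epsilon v_*+o(\epsilon)$ with $c(\cdot,\gamma_\epsilon)=(1+\epsilon)c_0$.

**Theorem 4.** Assume (A1)–(A5) and (S).

(a) $\chi^*$ depends only on $z$. It is the componentwise projection in $L^2(\nu)$ onto $\mathcal Z^\perp$ of
$$\chi^0(z)=\big(u_*z,\ \tfrac12v_*z^2,\ \varphi(z)-\tfrac12\nu(D\varphi)z^2\big).$$

(b) Assume also (R). Then $\hat\tau_n$ is regular along the local alternatives of Section 7. The limit law of every regular estimator of $\tau$ is the convolution of $N(0,V^*)$ with some probability measure, even if that estimator uses the continuous path of $X$.

By (a), $V^*\ne V$ as soon as $A$ or $B$ is nonconstant, because $\chi$ then depends on $x$. If $u_*=0$ and $v_*=0$, then $\hat\theta_n-\theta_0=o_p(T^{-1/2})$, and for scalar $\varphi$ the variance for $\nu(\varphi)$ is
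$$\min_{b_1,b_2}\nu\big((\varphi-b_1z-b_2z^2)^2\big).$$
This is at most $\nu(\varphi^2)$, the variance obtained by averaging $\varphi$ over the unobserved increments of $J$. In the simulation model of [1], (S) and (R) hold and $u_*=0$, so the asymptotic variance for $\alpha$ drops to zero.

**Limitations.** A logarithmic gap remains between Theorems 1 and 2. If (S) or (R) fails, Theorem 3 still applies, but I do not prove that $V^*$ is optimal. For components with zero limit variance I prove only the rate $o_p(T^{-1/2})$.

## 3. The basic expansion

Assume (A1)–(A5), and take $n$ so large that $h\le1/e$ and $T\ge1$. We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

Kunita's inequality [19, Theorem 4.4.23] and Gronwall's lemma give the standard bound
$$E_x|X_t-x|^r\le C_r\,t\,\langle x\rangle^r\qquad(r\ge2,\ t\le k).\tag{3}$$
Expanding the square and using the Markov property and (A3), we get for $f\in\mathcal P$
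$$\|\mathbb P_nf-\pi(f)\|_2+\Big\|\frac1T\int_0^Tf(X_t)\,dt-\pi(f)\Big\|_2\le CT^{-1/2}.\tag{4}$$

Suppose each component of $g$ is a finite sum of products $f(x)\eta(z)$, with $f\in\mathcal P$ and $\eta\in L^2(\nu)$. Then
$$\mathbb M_n(g)\Rightarrow N(0,\mu(gg^\top)).\tag{5}$$
This follows from the martingale central limit theorem. The predictable covariance converges by (4). For the Lindeberg condition, bound $|g|\le\langle x\rangle^C\bar\eta(z)$ with $\bar\eta\in L^2(\nu)$, and note that $|g|>\epsilon\sqrt T$ forces $\langle x\rangle^C>T^{1/4}$ or $\bar\eta(z)>\epsilon T^{1/4}$.

The generator of $X$ is
$$LF(y)=a_0(y)F'(y)+\int R_z(y)\,\nu(dz),\qquad R_z(y)=F(y+c_0(y)z)-F(y)-c_0(y)zF'(y).$$
Dynkin's formula holds when $F$ has two derivatives of polynomial growth. Continuity of $F''$ is not needed, by mollification, since there is no Brownian part.

For $0<\delta\le1$, put
$$|F|_{r,q,\delta}=\max_{i\le r}\sup_y\delta^i|F^{(i)}(y)|\langle y\rangle^{-q}.$$

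**Lemma 5.** For $r\le2k$ and any $q$, there are $C,q'$ independent of $\delta$ such that
$$|LF|_{r,q',\delta}\le C\delta^{-\beta}|F|_{r+2,q,\delta}.$$

*Proof.* Let $|F|_{r+2,q,\delta}=1$ and $i\le r$. The drift term contributes at most $C\delta^{-1}\le C\delta^{-\beta}$. Differentiating the definition of $R_z$ gives
$$\delta^i|R_z^{(i)}(y)|\le C(1+|z|/\delta)\langle y\rangle^C\langle z\rangle^C.$$
Differentiating the identity
$$R_z(y)=z^2c_0(y)^2\int_0^1(1-u)F''(y+uc_0(y)z)\,du$$
gives the same bound with $(|z|/\delta)^2$ in place of $1+|z|/\delta$. Now use $\min(1+u,u^2)\le2u^\beta$ for $u\ge0$, and integrate using (A1). ∎

**Proposition 6.** Fix $f\in\mathcal P$ and $q$. For all $\psi$ with $\psi(0)=0$,
$$\big\|U_n(f,\psi;\theta_0)-\nu[\psi]\,\mathbb P_nf-T^{-1/2}\mathbb M_n(f\psi)\big\|_2\le C\|\psi\|_{s,q}\big(b_n+\sqrt{h/T}\big).$$
This holds for every $s>2$, with the corresponding $b_n$. In particular, for $s=2k+3$ it holds with $b_n=h^k$.

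*Proof.* Let $\|\psi\|_{s,q}=1$ and $F_x(y)=\psi((y-x)/c_0(x))$. Then $F_x(x)=0$ and
$$LF_x(x)=\psi'(0)a_0(x)/c_0(x)+\nu[\psi].$$

*Step 1: the bias.* Put
$$\mathcal BF=\sum_lw_l\frac{P_{lh}F-F}{lh}-LF.$$
We claim that
$$|\mathcal BF_x(x)|\le Cb_n\langle x\rangle^C.\tag{6}$$

Take $\kappa\in C_c^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\dots,s_0$. Let $\kappa_\delta=\delta^{-1}\kappa(\cdot/\delta)$. Set $\psi^{[1]}=\kappa*\psi$, and
$$\psi^{[\delta]}=(\kappa_\delta-\kappa_{2\delta})*\psi\qquad(\delta=\tfrac12,\tfrac14,\dots).$$
The kernel $\kappa_\delta-\kappa_{2\delta}$ and all its derivatives annihilate polynomials of degree at most $s_0$. Taylor's formula therefore gives, for every $i\ge0$,
$$|\partial^i\psi^{[\delta]}(z)|\le C_i\,\delta^{s-i}\langle z\rangle^q.$$
Since $s>2$, we have $\psi=\sum_\delta\psi^{[\delta]}$ in the weighted $C^2$ norm. So $\mathcal B$ may be applied term by term.

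The piece $F(y)=\psi^{[\delta]}((y-x)/c_0(x))$ satisfies $|F|_{2k+2,q,\delta}\le C\delta^s\langle x\rangle^C$. Dynkin's formula, (3) and Lemma 5 give
$$|\mathcal BF(x)|\le C\delta^{s-\beta}\langle x\rangle^C.$$
Iterating Dynkin's formula gives
$$P_tF=\sum_{i=0}^k\frac{t^i}{i!}L^iF+\int_0^t\frac{(t-u)^k}{k!}P_uL^{k+1}F\,du .$$
By (1), only the integral remainder contributes to $\mathcal BF$. Applying Lemma 5 $k+1$ times, we get
$$|\mathcal BF(x)|\le Ch^k\delta^{s-\beta(k+1)}\langle x\rangle^C.$$
Combining the two bounds,
$$|\mathcal BF_x(x)|\le C\langle x\rangle^C\Big(\sum_{\delta^\beta\le h}\delta^{s-\beta}+h^k\sum_{\delta^\beta>h}\delta^{s-\beta(k+1)}\Big).$$
Both sums are geometric, and the bracket is $O(b_n)$. This proves (6).

*Step 2: every lag produces the same martingale.* Fix $l$. With $x=X_{t_j}$, put
$$Y_j=f(x)F_x(X_{t_{j+l}}),\qquad M_j=\int_{t_j}^{t_{j+l}}\!\!\int f(X_{t-})\psi(z)\,\tilde N(dt,dz).$$
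Itô's formula gives
$$Y_j-M_j=f(x)\int_{t_j}^{t_{j+l}}LF_x(X_t)\,dt+\int_{t_j}^{t_{j+l}}\!\!\int\Phi(x,X_{t-},z)\,\tilde N(dt,dz),$$
where
$$\Phi(x,y,z)=f(x)\{F_x(y+c_0(y)z)-F_x(y)\}-f(y)\psi(z).$$
The function $\Phi$ vanishes when $y=x$ and when $z=0$, and $\partial_y\partial_z\Phi$ has polynomial growth. Hence
$$|\Phi|\le C|y-x||z|(\langle x\rangle\langle y\rangle\langle z\rangle)^C.$$
By (3) and the Itô isometry, $E|Y_j-M_j|^2\le Ch^2$.

Let $\rho_j=Y_j-E[Y_j|\mathcal F_{t_j}]-M_j$. Then $E\rho_j^2\le Ch^2$, and $\rho_j,\rho_{j'}$ are orthogonal when $|j-j'|\ge l$. Therefore
$$\Big\|T^{-1}\sum_j\rho_j\Big\|_2\le C\sqrt{h/T}.$$
Moreover, $\sum_j1_{(t_j,t_{j+l}]}=l\,1_{(0,T]}$ outside a set of length at most $2kh$. It follows that
$$\Big\|\frac1{lT}\sum_j\big(Y_j-E[Y_j|\mathcal F_{t_j}]\big)-T^{-1/2}\mathbb M_n(f\psi)\Big\|_2\le C\sqrt{h/T}.$$
Multiply by $w_l$, sum over $l$, and use (6) for the conditional means. ∎

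We next let $\theta$ vary. Call $f_\theta(x)$ a *weight* if it is a polynomial in $a/c$ and the components of $K_\theta$ and $\partial_\theta K_\theta$. Write $f=f_{\theta_0}$. Direct differentiation gives
$$\partial_\theta\{U_n(f_\theta,\psi;\theta)\}=U_n(\partial_\theta f_\theta,\psi;\theta)-\big(\psi'(0)\,\mathbb P_n(f_\theta A_\theta^\top),\ U_n(f_\theta B_\theta^\top,D\psi;\theta)\big).\tag{7}$$
For $\psi(0)=0$, put
$$[\psi]_q=|\psi'(0)|+\sup_{z\ne0}\frac{|\psi(z)-z\psi'(0)|}{z^2\langle z\rangle^q}.$$

**Lemma 7.** Fix a weight and $q$. There are random variables $\Xi_n=O_p(1)$, not depending on $\psi$, with the following properties.

(a) $\sup_\theta|U_n(f_\theta,\psi;\theta)|\le\Xi_n[\psi]_q$. If $\psi\in C^2$, then also
$$\sup_\theta|\partial_\theta\{U_n(f_\theta,\psi;\theta)\}|\le\Xi_n([\psi]_q+[D\psi]_q).$$

(b) For all $\theta$,
$$|U_n(f_\theta,\psi;\theta)-\pi(f)\nu[\psi]|\le\Xi_n\|\psi\|_{s,q}|\theta-\theta_0|+r_n(\psi),$$
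where $\|r_n(\psi)\|_2\le C\|\psi\|_{s,q}T^{-1/2}$.

(c) For some $\epsilon_1\in(0,\frac12]$, uniformly on any ball around $\theta_0$ of radius $O_p(T^{-1/2})$,
$$U_n(f_\theta,D\varphi;\theta)=\pi(f)\nu(D\varphi)+O_p(T^{-\epsilon_1}).$$

*Proof.* (a) The contribution of $\psi(z)-z\psi'(0)$ is at most
$$C[\psi]_q\,T^{-1}\sum_{j,l}\langle X_{t_j}\rangle^C|X_{t_{j+l}}-X_{t_j}|^2\langle X_{t_{j+l}}-X_{t_j}\rangle^q.$$
The factor multiplying $[\psi]_q$ has bounded mean by (3).

For the linear part, write
$$U_n(f_\theta,z;\theta)=T^{-1}\int_0^{t_{n+k-1}}Z_t(\theta)\,dX_t-\mathbb P_n(f_\theta\,a/c).$$
Here $Z$ is a predictable step process, and $Z$ and $\partial_\theta Z$ have uniformly bounded moments of all orders. By Kunita's inequality, this expression and its $\theta$-derivative are bounded in every $L^r$, uniformly in $n$ and $\theta$. Sobolev's inequality with $r>p$ then bounds the supremum over $\theta$.

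The same argument applies to $\partial_\theta f_\theta$. So (7) gives the second bound.

(b) Use (a) to move from $\theta$ to $\theta_0$. Then apply Proposition 6, (4), (A5) and the bound $\|\mathbb M_n(f\psi)\|_2\le C\|\psi\|_{s,q}$.

(c) Let $\varphi_\delta$ be $\kappa_\delta*\varphi$ minus its first-order Taylor polynomial at $0$. For a sufficiently large fixed $q$,
$$[D(\varphi-\varphi_\delta)]_q\le C\delta^{s-2},\qquad \|D\varphi_\delta\|_{s,q}\le C\delta^{-C}.$$
By (a) and (b), the error is $O_p(\delta^{s-2}+\delta^{-C}T^{-1/2})$. Take $\delta$ to be a small negative power of $T$. ∎

## 4. Proof of Theorem 1

Put
$$\varepsilon_n=\sqrt T\,h^k+\sqrt h+T^{-1/2}.$$
By (A5), $\varepsilon_n\to0$. By homogeneity,
$$U_n(f,z;\theta)=U_n(fc_0/c,z;\theta_0)+\mathbb P_n(f(a_0-a)/c),\qquad U_n(f,z^2;\theta)=U_n(fc_0^2/c^2,z^2;\theta_0).$$
Since $\nu[z]=0$ and $\nu[z^2]=1$, Proposition 6 and (4) give $G_n(\theta)\to G(\theta)$ in probability for each $\theta$.

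By (7) and Lemma 7(a), the first two derivatives of $G_n$ are $O_p(1)$ uniformly on $\Theta$. Hence the convergence is uniform, and $\tilde\theta_n$ is consistent by (A4).

Let $\Lambda=\operatorname{diag}(\pi(AA^\top),4\pi(BB^\top))$. Proposition 6, (7) and Lemma 7(b) give
$$\sqrt T\,G_n(\theta_0)=\mathbb M_n\big((Az,\,2Bz^2)\big)+O_p(\varepsilon_n),\qquad \partial_\theta G_n(\theta_0)=-\Lambda+O_p(T^{-1/2}).$$
Therefore, uniformly in $\theta$,
$$G_n(\theta)=G_n(\theta_0)-\Lambda(\theta-\theta_0)+O_p(1)\,(T^{-1/2}+|\theta-\theta_0|)\,|\theta-\theta_0|.\tag{8}$$
At $\theta=\theta_0+\Lambda^{-1}G_n(\theta_0)$, the right side is $O_p(1/T)$. Hence $G_n(\tilde\theta_n)=O_p(1/T)$. Consistency and (8) now give $\tilde\theta_n-\theta_0=O_p(T^{-1/2})$, and then
$$\sqrt T(\tilde\theta_n-\theta_0)=\mathbb M_n(\chi_\theta)+O_p(\varepsilon_n).\tag{9}$$

By (7) and Lemma 7(c),
$$U_n(1,\varphi;\tilde\theta_n)=U_n(1,\varphi;\theta_0)-\nu(D\varphi)\pi(B^\top)(\tilde\gamma_n-\gamma_0)+o_p(T^{-1/2}).$$
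By Proposition 6 and (A5),
$$\sqrt T\{U_n(1,\varphi;\theta_0)-\nu(\varphi)\}=\mathbb M_n(\varphi)+o_p(1).$$
Together with (9) and (5), this proves the first assertion.

Now let $k=1$ and $s\ge3$, so that $h=o(T^{-1/2})$. The estimating function of [1] has the same $\alpha$-component as $G_n$. Its other statistics use the Euler residual $Z_j-h(a/c)(X_{t_j})$ in place of
$$Z_j=(X_{t_{j+1}}-X_{t_j})/c(X_{t_j},\gamma).$$
For $\psi=z^2$ or $\psi=\varphi$, this replacement changes $U_n(f_\theta,\psi;\theta)$ by
$$-\frac hT\sum_j(f_\theta\,a/c)(X_{t_j})\,\psi'(Z_j)+O_p(h),$$
uniformly in $\theta$. Since $\psi'(0)=0$ and $[\psi']_q<\infty$ for some $q$, Lemma 7(a) shows that the change is $O_p(h)$.

So the estimator of $\theta$ in [1] solves $G_n=o_p(T^{-1/2})$, and the preceding argument gives the same first-order expansion. ∎

## 5. Proof of Theorem 2

The data are equivalent to the i.i.d. variables $X_{t_j}-e^{-h}X_{t_{j-1}}$. Their law $Q_h(\nu)$ has characteristic function
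$$\exp\int_0^h\Psi_\nu(e^{-u}\xi)\,du,\qquad\Psi_\nu(\xi)=\int(e^{i\xi z}-1-i\xi z)\,\nu(dz).$$
In particular $Q_h(\nu+\nu')=Q_h(\nu)*Q_h(\nu')$.

*Step 1: two indistinguishable components.* Since $\varphi$ is not a polynomial, its distributional Fourier transform is not supported at $0$. Using also the homogeneity of $\varphi$, we can therefore choose a real Schwartz function $\zeta$ and a number $R$ with
$$\int\varphi\zeta\ne0,\qquad\operatorname{supp}\hat\zeta\subset\{1\le|\xi|\le R\}.$$
All moments of $\zeta$ vanish. So its positive and negative parts $\zeta_\pm$ have equal moments, and we normalize $\int z^2\zeta_\pm=1$. By continuity and the Riemann–Lebesgue lemma,
$$c_*=\min_\pm\inf_{|\xi|\ge1/e}\int(1-\cos\xi z)\,\zeta_\pm(z)\,dz>0.$$

Let $\lambda=3\log n/(c_*h)$. For $\delta>0$, let $\nu_\pm$ be the image of $\lambda\zeta_\pm(z)dz$ under $z\mapsto\delta z$. Then
$$\Psi_{\nu_+}(\xi)-\Psi_{\nu_-}(\xi)=\lambda\hat\zeta(\delta\xi).$$
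So the characteristic functions of $Q_h(\nu_\pm)$ agree unless $1\le|\delta\xi|\le eR$. On that set both have modulus at most $e^{-c_*\lambda h}=n^{-3}$. By Plancherel's theorem, $Q_h(\nu_+)-Q_h(\nu_-)$ has a density with $L^2$ norm at most $Cn^{-3}\delta^{-1/2}$.

Both laws are centred, with variance at most $\lambda h\delta^2$. Apply the Cauchy–Schwarz inequality on $[-n\delta,n\delta]$ and Chebyshev's inequality outside it. This gives, for every $\delta$,
$$\|Q_h(\nu_+)-Q_h(\nu_-)\|_{TV}\le Cn^{-5/2}+C\lambda h\,n^{-2}\le Cn^{-2}\log n.\tag{10}$$

*Step 2: combining scales.* Take a sequence $n_i\to\infty$ whose corresponding values $\lambda_i$ are at least $1$. Define $\delta_i\le1$ by $\lambda_i\delta_i^\beta=2^{-i}$, and let $\nu_{i,\pm}$ be the resulting measures. Their functionals differ by
$$\Delta_i=|\nu_{i,+}(\varphi)-\nu_{i,-}(\varphi)|=2^{-is/\beta}\lambda_i^{1-s/\beta}\Big|\int\varphi\zeta\Big|.$$
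By (2), we may choose $n_i$ so that $\sqrt{n_ih_{n_i}}\,\Delta_i\to\infty$.

For $\sigma\in\{+,-\}^{\mathbb N}$, let $\nu_\sigma$ be $\sum_{i\ge1}\nu_{i,\sigma_i}$ plus an atom at $1$ of mass $1-\sum_i\lambda_i\delta_i^2\ge0$. Each $\nu_\sigma$ satisfies (A1), because $\sum_i\lambda_i\delta_i^q\le1$ for $q\ge\beta$.

Suppose $\sigma,\sigma'$ differ only in coordinate $i$. Convolution does not increase total variation distance. So by (10), the laws of the data at $n=n_i$ are at distance at most $C\log n_i/n_i$. Put
$$p_i(\sigma)=P_\sigma\big(|\check\tau_{n_i}-\nu_\sigma(\varphi)|\ge\Delta_i/2\big).$$
The two targets are $\Delta_i$ apart, so
$$p_i(\sigma)+p_i(\sigma')\ge1-C\log n_i/n_i.$$

The law of the data is weakly continuous in $\sigma$, so $p_i$ is measurable. Averaging over independent fair signs gives $\liminf_i\int p_i(\sigma)\,d\sigma\ge\frac12$.

If $\sqrt T(\check\tau_n-\nu_\sigma(\varphi))$ were tight under every $\nu_\sigma$, then $p_i(\sigma)\to0$ for every $\sigma$. This contradicts dominated convergence. ∎

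## 6. The improved estimator and proof of Theorem 3

### Construction

Fix a dense sequence $(\xi_i)$ in $(0,\infty)$ with $\xi_i\le i$. Put
$$\psi_1=z,\qquad\psi_2=z^2,\qquad\psi_{2i+1}=\sin\xi_iz,\qquad\psi_{2i+2}=1-\cos\xi_iz .$$
Let $m=m_n=2+\lceil|\log\varepsilon_n|\rceil$. Then $m\to\infty$, $m=O(\log T)$, and $m^C\varepsilon_n\to0$ for every $C$.

Let $H_n(\theta)\in\mathbb R^{2+pm}$ have the blocks
$$U_n(1,z;\theta),\qquad U_n(1,z^2;\theta)-1,\qquad U_n(K_\theta,\psi_i;\theta)-(\mathbb P_nK_\theta)\,U_n(1,\psi_i;\theta)\quad(i\le m).$$
These moment conditions say that the noise is centred, has unit variance, and has a law that does not depend on the state. Let $g_m(x,z)$ have the corresponding blocks
$$z,\qquad z^2,\qquad (K(x)-\pi(K))\psi_i(z)\quad(i\le m).$$

Let $\mathcal G$ be the linear span of the components of all the $g_m$. Define a linear map $\Gamma$ from $\mathcal G$ to row vectors in $\mathbb R^p$ by
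$$\Gamma(f\psi)=\big(\psi'(0)\,\pi(fA^\top),\ \nu[D\psi]\,\pi(fB^\top)\big).$$
It acts on functions, not on their classes in $L^2(\mu)$.

The components of $\chi_\theta$ lie in $\mathcal G$, and $\Gamma\chi_\theta=I_p$. Hence the components of
$$e_m=g_m-(\Gamma g_m)\chi_\theta,\qquad m\ge2,$$
span $\ker\Gamma$. Let $\mathcal E$ be the closure of $\ker\Gamma$ in $L^2(\mu)$, and define
$$\chi^*=\chi-\Pi_{\mathcal E}\chi,$$
where $\Pi_{\mathcal E}$ is the componentwise orthogonal projection. By orthogonality, $V^*\preceq V$. All these functions have components in the closed subspace
$$\mathcal H=\{\eta_0(z)+K(x)^\top\eta(z):\ \eta_0\in L^2(\nu),\ \eta\in L^2(\nu)^p\}.$$

Put
$$S_m=\mu(\chi e_m^\top),\qquad W_m=\mu(e_me_m^\top),\qquad R_m=S_m(W_m+m^{-1}I)^{-1}.$$
Expanding the products expresses each entry of $V$, $S_m$ and $W_m$ as a polynomial, with degree and number of terms bounded independently of $m$, in the following quantities:

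- the known numbers $\psi_i'(0)$;
- the entries of $\pi(K)$, $\pi(KK^\top)$, $\pi(AA^\top)^{-1}$ and $\pi(BB^\top)^{-1}$;
- $\nu[\psi]$, for $\psi$ among $\psi_i\psi_j$, $\varphi\psi_i$, $\varphi\varphi^\top$, $D\psi_i$ and $D\varphi$.

Define $\hat V,\hat S,\hat W$ by replacing each $\pi(f)$ with $\mathbb P_nf_{\tilde\theta_n}$ and each $\nu[\psi]$ with $U_n(1,\psi;\tilde\theta_n)$. The estimator is
$$\hat\tau_n=\tilde\tau_n-\hat R\,H_n(\tilde\theta_n),\qquad\hat R=\hat S(\hat W+m^{-1}I)^{-1}.\tag{11}$$
Set $\hat R=0$ if a required inverse does not exist.

### Proof of Theorem 3

Write $\tilde O(r_n)$ for a vector or matrix whose norm is $O_p(m^Cr_n)$ for some $C$. We use only polynomially many test functions in $m$, and their relevant norms are polynomial in $m$. The bounds of Proposition 6 and Lemma 7(a),(b) are either $L^2$ bounds or have a random factor that does not depend on $\psi$. They can therefore be summed over these test functions.

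*Step 1: expansion of the moment conditions.* In the centred blocks of $H_n(\theta_0)$, the terms $\nu[\psi_i]\mathbb P_nK$ cancel. So Proposition 6 and (4) give
$$\sqrt T\,H_n(\theta_0)=\mathbb M_n(g_m)+\tilde O(\varepsilon_n).$$
By (7) and Lemma 7,
$$\partial_\theta H_n(\theta_0)=-\Gamma g_m+\tilde O(T^{-1/2}),\qquad\sup_\theta|\partial_\theta^2H_n(\theta)|=\tilde O(1).$$
In the first of these, the terms that come from differentiating $K_\theta$ are
$$U_n(\partial_\theta K,\psi_i;\theta_0)-(\mathbb P_n\partial_\theta K)\,U_n(1,\psi_i;\theta_0)=\tilde O(T^{-1/2}).$$
Taylor's formula and (9) now yield
$$\sqrt T\,H_n(\tilde\theta_n)=\mathbb M_n(e_m)+\tilde O(\varepsilon_n).\tag{12}$$

*Step 2: the estimated coefficients.* By (4) and Lemma 7(b),(c), the errors $\hat V-V$, $\hat S-S_m$ and $\hat W-W_m$ are $\tilde O(T^{-\epsilon_1})$. The operator norm of $(W_m+m^{-1}I)^{-1}$ is at most $m=O(\log T)$. Hence the required inverses exist with probability tending to one, and
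$$|R_m|\le Cm^C,\qquad\hat R-R_m=\tilde O(T^{-\epsilon_1}).$$
Also $\mathbb M_n(e_m)=\tilde O(1)$. With (12) and Theorem 1, this gives
$$\sqrt T(\hat\tau_n-\tau)=\mathbb M_n(\chi-R_me_m)+o_p(1).\tag{13}$$

*Step 3: passage to the limit.* The $i$th row of $R_m$ minimizes
$$\mu\big((\chi_i-b^\top e_m)^2\big)+|b|^2/m$$
over $b$. Comparing with any fixed, finitely supported $b$ shows that
$$\limsup_m\|\chi_i-(R_me_m)_i\|_{L^2(\mu)}\le\operatorname{dist}(\chi_i,\mathcal E).$$
Since $(R_me_m)_i\in\mathcal E$, Pythagoras' theorem gives
$$d_m:=\chi-R_me_m-\chi^*\to0\quad\text{in }L^2(\mu).$$

Fix a representative of $\chi^*$ of the form that defines $\mathcal H$. Each component of $d_m$ is then $\eta_0+K^\top\eta$, with $L^2(\nu)$ norms at most $Cm^C$. By (4), the predictable variation of $\mathbb M_n(d_m)$ has trace
$$\|d_m\|^2_{L^2(\mu)}+\tilde O(T^{-1/2})=o_p(1).$$
Lenglart's inequality gives $\mathbb M_n(d_m)=o_p(1)$. Now (13) and (5) prove the expansion and the limit law.

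Finally, $\hat V\to V$ in probability, and
$$V-R_mS_m^\top=\mu\big((\chi-R_me_m)\chi^\top\big)\to V^*.$$
So $\hat V-\hat R\hat S^\top$ is a consistent estimator of $V^*$. ∎

## 7. Proof of Theorem 4

The first lemma justifies the sufficient conditions stated after (S). Its proof adapts Huber's argument for location [17].

**Lemma 8.** If $\mathcal I(\nu)<\infty$, then $\nu$ has a continuous density on $\mathbb R\setminus\{0\}$ that is $O(|z|^{-1}\log(1/|z|))$ at $0$. In particular, its Blumenthal–Getoor index is $0$.

*Proof.* By the Riesz theorem there is $\ell\in L^2(\nu)$ with $\nu(D\psi)=\nu(\ell\psi)$ for all $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$.

On either half-line use the coordinate $t=\log|z|$, in which $D=d/dt$. The distributional derivative of $\nu$ is then the locally finite measure $-\ell\nu$. Hence $\nu$ has a density $\rho(t)$. This density is locally absolutely continuous, with $\rho'=-\ell\rho$. Consequently
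$$|(\sqrt{1+\rho})'|\le\tfrac12|\ell|\sqrt\rho\in L^2(dt).$$
The Cauchy–Schwarz inequality gives $\rho(t)\le C(1+|t|)$. ∎

**Lemma 9.** Let $\eta\in L^2(\nu)$ and $\lambda_1,\lambda_2\in\mathbb R$. Suppose that
$$\nu(\eta\psi)=\lambda_1\psi'(0)+\lambda_2\nu[D\psi]\tag{14}$$
for every $\psi=\psi_i$. If $\mathcal I(\nu)=\infty$ or $\lambda_2=0$, then $\eta=0$ and $\lambda_1=\lambda_2=0$.

*Proof.* For $\psi=e^{i\xi z}-1$, we have $|\psi|\le|\xi z|$ and $|D\psi-z\psi'(0)|\le\xi^2z^2$. By continuity, (14) holds for these functions for all real $\xi$. By Fourier inversion and Fubini's theorem, it then holds for all $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$.

For such $\psi$, we get $|\lambda_2\nu(D\psi)|\le\|\eta\|_{L^2(\nu)}\|\psi\|_{L^2(\nu)}$. So $\lambda_2=0$ in either case. These $\psi$ are dense in $L^2(\nu)$, so $\eta=0$. Taking $\psi=z$ gives $\lambda_1=0$. ∎

### Proof of (a)

We show that the orthogonal complement of $\mathcal E$ in $\mathcal H$ is $\mathcal Z^\perp\subset L^2(\nu)$.

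A function $F\in\mathcal H$ is orthogonal to $\ker\Gamma$ if and only if there is $t=(u,v)\in\mathbb R^p$ with
$$\mu(Fg)=(\Gamma g)\,t\qquad\text{for all }g\in\mathcal G.\tag{15}$$

Suppose (15) holds. Let $f$ be a linear combination of the components of $K-\pi(K)$. Taking $g=f\psi_i$ gives (14), with
$$\eta(z)=\pi(fF(\cdot,z)),\qquad\lambda_1=\pi(fA^\top u),\qquad\lambda_2=\pi(fB^\top v).$$
By (S) and Lemma 9, all three vanish for every such $f$. Hence $F$ depends only on $z$, and $A^\top u$ and $B^\top v$ are $\pi$-a.e. constant.

Taking $g=z$ and $g=z^2$ identifies the constants:
$$A^\top u=\nu(zF),\qquad B^\top v=\tfrac12\nu(z^2F).$$
If $u_*=0$, the first constant must be zero. If $v_*=0$, the second must be zero. Thus $F\in\mathcal Z^\perp$.

Conversely, let $F\in\mathcal Z^\perp$. Checking the generators of $\mathcal G$ shows that (15) holds with
$$t=(u,v)=\big(u_*\nu(zF),\ \tfrac12v_*\nu(z^2F)\big).$$
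This identifies the complement.

For such $F$, the identity $\Gamma\chi_\theta=I_p$ gives $\mu(\chi_\theta F)=t$. Therefore
$$\mu(\chi_\varphi F)=\nu(\varphi F)-\nu(D\varphi)\pi(B^\top v)=\nu(\varphi F)-\tfrac12\nu(D\varphi)\nu(z^2F).$$
So $\mu(\chi F)=\nu(\chi^0F)$ for all $F\in\mathcal Z^\perp$. Hence $\chi$ and $\chi^0$ have the same projection onto $\mathcal Z^\perp$, and this projection is $\chi^*$. ∎

### Proof of (b)

Let $\mathcal T$ be the space of bounded functions in $\mathcal Z^\perp$ with compact support in $\mathbb R\setminus\{0\}$. It is dense in $\mathcal Z^\perp$, because $\mathcal Z$ is finite-dimensional.

*Local alternatives.* Let $T'=t_{n+k-1}=T+O(h)$. For $\eta\in\mathcal T$ and large $n$, let $Q_{n,\eta}$ be the law under which $N$ has intensity $dt\,(1+\eta/\sqrt T)\,d\nu$ on $[0,T']$. The likelihood ratio of Poisson measures gives
$$\log\frac{dQ_{n,\eta}}{dQ_{n,0}}=\int_0^{T'}\!\!\int\log\Big(1+\frac{\eta}{\sqrt T}\Big)dN-\frac{T'\nu(\eta)}{\sqrt T}=\mathbb M_n(\eta)-\tfrac12\nu(\eta^2)+o_p(1).\tag{16}$$

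We check that these laws belong to the model. Put $\sigma_n^2=1+\nu(z^2\eta)/\sqrt T$. Let $\nu_{n,\eta}$ be the image of $(1+\eta/\sqrt T)\nu$ under $z\mapsto z/\sigma_n$. It satisfies (A1). Under $Q_{n,\eta}$,
$$J_t=\sigma_nJ'_t+t\,\nu(z\eta)/\sqrt T,$$
where $J'$ is a centred pure-jump Lévy process with Lévy measure $\nu_{n,\eta}$.

So $X$ solves the equation driven by $J'$ with drift $a_0+c_0\nu(z\eta)/\sqrt T$ and scale $\sigma_nc_0$. The drift is unchanged if $u_*=0$, and the scale is unchanged if $v_*=0$. By (R), these are the coefficients of a parameter $\theta_{n,\eta}$ with
$$\sqrt T(\theta_{n,\eta}-\theta_0)\to\big(u_*\nu(z\eta),\ \tfrac12v_*\nu(z^2\eta)\big).$$
By dominated convergence,
$$\sqrt T\big(\nu_{n,\eta}(\varphi)-\nu(\varphi)\big)\to\nu(\varphi\eta)-\tfrac12\nu(D\varphi)\nu(z^2\eta).$$
Hence $\tau_{n,\eta}=(\theta_{n,\eta},\nu_{n,\eta}(\varphi))$ satisfies
$$\sqrt T(\tau_{n,\eta}-\tau)\to\nu(\chi^0\eta)=\nu(\chi^*\eta).\tag{17}$$

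*The bound.* Call an estimator $\check\tau_n$ *regular* if $\sqrt T(\check\tau_n-\tau_{n,\eta})$ has a limit law under $Q_{n,\eta}$ that does not depend on $\eta\in\mathcal T$.

We use the Hájek–Le Cam convolution theorem [20, Theorem 3.11.2] in the following form. Suppose that experiments indexed by a linear subspace of a Hilbert space are locally asymptotically normal. Suppose also that the derivative of the parameter is represented by a vector with components in the closure of that subspace. Then the limit law of any regular estimator has, as a convolution factor, the centred normal law whose covariance is the Gram matrix of that vector.

Here local asymptotic normality follows from (16) and (5). By (17) and part (a), the representing vector is $\chi^*$, whose Gram matrix is $V^*$. The path of $X$ on $[0,T']$ is a function of $N$, so the bound covers continuous observation.

Finally, Theorem 3, (5), (16) and Le Cam's third lemma give
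$$\sqrt T(\hat\tau_n-\tau)\Rightarrow N(\nu(\chi^*\eta),V^*)\quad\text{under }Q_{n,\eta}.$$
By (17), $\hat\tau_n$ is regular. ∎
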